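# A Łojasiewicz theorem for time-varying objectives, and feasible DC methods without constraint qualifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bounded descent trajectories of a fixed definable (for example, semialgebraic) function have finite length. We prove that this remains true when the function changes with time in an arbitrary definable way, both for gradient flows and for proximal-type algorithms. The functions need not converge, decrease, or vary summably. We deduce convergence of the whole sequence of iterates for three kinds of method:

- a feasible method with linearized constraints for difference-of-convex (DC) programs with any number of nonconvex constraints, without a constraint qualification;
- single-loop penalty and smoothing methods, for every definable parameter schedule;
- perturbed stochastic gradient and zeroth-order methods on nonsmooth nonconvex semialgebraic functions.

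## 1. Introduction

Consider the program

$$
\min\ P(x):=P_1(x)-P_2(x)\quad\text{s.t.}\quad g_i(x)\le0\ \ (i=1,\dots,m),\quad x\in C. \tag{P}
$$

Here $P_1,P_2:\mathbb R^n\to\mathbb R$ are convex, $C$ is compact and convex, and each $g_i$ has a Lipschitz gradient on $C$.

Zhang, Li, Pong and Xu [1] gave feasible methods for (P) whose subproblems use only linearizations of the $g_i$. They need convex constraints with a known Slater point, or a single nonconvex constraint of special form. They prove convergence of the whole sequence only for convex problems, and they ask for an extension to several general nonconvex constraints.

A more basic problem lies behind this question. Convergence of iterates in nonconvex optimization rests on the Kurdyka–Łojasiewicz (KL) argument [2, 3, 4], which needs **one fixed function** that decreases along the iterates. Constraint qualifications supply such a function by keeping multipliers and penalty parameters bounded. When a penalty parameter tends to infinity, or a smoothing parameter tends to zero, each step descends a different function. This paper removes the need for a fixed function.

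### Previous results

- **Constrained problems.** Moving balls and SQP-type methods converge for definable data under Mangasarian–Fromovitz (MFCQ) conditions [5, 6]. For the smoothing versions in [7, 8], convergence of the whole sequence is proved for convex problems.
- **Variable smoothing.** Tao [9] proved convergence of the whole sequence when the smoothed term is a convex function of a linear map and the dual variables are bounded. The admissible power schedules are $k^{-r}$ with $1/2<r\le1$. This excludes the schedule $k^{-1/3}$ of Böhm and Wright [10].
- **Penalty methods.** Xu, Li and Pong [11] treat quadratic penalty, smoothing and other methods as inexact descent on a fixed weakly convex KL function. Their Theorem 3.1 requires $r>2/3$ when step sizes and model errors are both of order $k^{-r}$. For constrained problems their fixed function is the exact penalty function, so feasible limits without Lagrange multipliers are not covered.
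- **Flows.** Convergence is known for a fixed analytic potential with a sufficiently fast decaying forcing term [12], and for definable sweeping processes [13].
- **Subgradient methods.** For Lipschitz definable functions, cluster points of the stochastic subgradient method are critical [14]. Bounded deterministic subgradient sequences converge for semialgebraic functions and step sizes of order $1/k$ [15, 16].

### Main results

Fix an o-minimal expansion of the real field; "definable" refers to it. Semialgebraic data and schedules such as $k^p\log^q(k+1)$ are all definable in the structure $\mathbb R_{\mathrm{an,exp}}$ [17]. We write $F_s=F(\cdot,s)$, $\varepsilon_k=\varepsilon(k)$, and so on.

**Theorem 1 (algorithms).** *Let $F:\mathbb R^n\times[1,\infty)\to\mathbb R\cup\{+\infty\}$ and $\varepsilon:[1,\infty)\to[0,\infty)$ be definable, with $\sum_k\varepsilon_k<\infty$. Let $(z^k)$ be bounded, $\ell_k\ge0$ and $b>0$. Suppose that for all large $k$ we have $F_k(z^{k+1})<\infty$ and*

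$$
F_k(z^{k+1})+\ell_k^2\ \le\ F_k(y)+b|y-z^k|^2+\varepsilon_k^2\qquad\text{for all }y\in\mathbb R^n. \tag{D}
$$

*Then $\sum_k\ell_k<\infty$. In particular, if $\ell_k\ge a|z^{k+1}-z^k|$ for some $a>0$, then $(z^k)$ has finite length and converges.*

**Theorem 2 (flows).** *Let $f:\mathbb R^n\times[1,\infty)\to\mathbb R$ be definable and differentiable in $x$, with $\nabla_xf$ jointly continuous. Every bounded solution of $\dot x(t)=-\nabla_x f(x(t),t)$ has finite length and converges.*

Condition (D) is easy to verify. Consider a proximal gradient step on $f_k+g_k$, where $\nabla f_k$ is $L_k$-Lipschitz, $g_k$ is arbitrary, and the step size satisfies $\gamma_k\le1/(2L_k)$. It satisfies (D) with

$$
F_k=\gamma_k(f_k+g_k),\qquad \ell_k=\tfrac12|z^{k+1}-z^k|,\qquad b=\tfrac34,\qquad \varepsilon=0.
$$

The $L_k$ may be unbounded, and the step sizes need only lie within constant factors of a definable schedule.

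Theorem 3 below answers the question of [1] on nonconvex constraints. Theorem 4 treats penalty and smoothing methods with no restriction on the exponent and no bound on the multipliers. Theorem 5 treats stochastic methods. To my knowledge, all five theorems are new.

The results have limits. They require definability, which is stronger than the KL assumption in [9, 11]. They give no rate for the iterates, and no polynomial rate is possible in this generality: consider $\dot x=-x^3/t$. Section 7 shows that (D) cannot be replaced by the usual conditions of [4], and that adaptive schedules can destroy convergence.

### Idea of the proof

The difference $F_k(z)-F_{k-1}(z)$ cannot be controlled, so we never estimate it. Instead we move $z$ by a summable distance $\eta_k$ to a point at which the *desingularized* value at time $k$ is almost the old one. By (D), this move costs about $\eta_k^2$ in function value. Capping the slope of the desingularizing function at $1/\eta_k$ turns that cost into $\eta_k$. The cap is a 1-Lipschitz reparametrization applied after $\eta_k$ has been chosen, so the argument is not circular.

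Desingularizing along curves of least slope is an idea from [3, 18]. Using the Moreau envelope as a Lyapunov function follows [19]. Lemma 1 is closely related to [13].

## 2. Definable families

We use two standard facts [17].

**(O1)** First-order constructions preserve definability. These include infima, limits, derivatives, lower semicontinuous (lsc) hulls and Hausdorff distances. From a definable family of nonempty sets one can choose points definably.

**(O2)** Let $c_s:I_s\to\mathbb R^d$ be a definable family of maps on intervals. A bounded number of points, depending definably on $s$, cut $I_s$ into open intervals on which each coordinate of $c_s$ is $C^1$, monotone and of constant sign ($+$, $-$ or $0$).

If the $c_s$ are uniformly bounded, (O2) shows that their total variations are uniformly bounded. Moreover,

$$
(r,s)\mapsto\int_{\inf I_s}^r|c_s'|_1\quad\text{is bounded and definable}, \tag{1}
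$$

because it is a sum of boundedly many absolute increments of coordinates of $c_s$. Here $|\cdot|_1$ is the $\ell_1$ norm.

**Lemma 1.** *Let $X$ be compact and definable. Let $h:X\times[1,\infty)\to\mathbb R$ be bounded and definable, with every $h_s$ 1-Lipschitz. Then:*

*(a) $\sum_k\|h_k-h_{k-1}\|_\infty<\infty$.*

*(b) There is a positive, continuous, integrable, definable function $\psi$ on a half-line such that, for each large $t$,*

$$
\|h_{t+\tau}-h_t\|_\infty\le\psi(t)|\tau|+o(|\tau|)\qquad(\tau\to0).
$$

*The same statements hold for the Hausdorff distance $d_H$ in a uniformly bounded definable family of nonempty compact sets.*

*Proof.* For $s\ge2$ and $|\tau|\le1$, put $\Delta(s,\tau)=\|h_{s+\tau}-h_s\|_\infty$. Choose definably a point $x_\tau(s)$ at which this norm is attained. The curves

$$
c_\tau(s)=\big(x_\tau(s),\,h_s(x_\tau(s))\big)
$$

form a uniformly bounded definable family. Let $v_\tau(s)$ be the $\ell_1$ variation of $c_\tau$ on $[2,s]$. By (O2), $v_\tau\le A_0$ for a constant $A_0$ independent of $\tau$.

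Since $h_{s+\tau}$ is 1-Lipschitz, for $s\ge3$ we have

$$
\begin{aligned}
\Delta(s,\tau)&\le|x_\tau(s+\tau)-x_\tau(s)|+\big|h_{s+\tau}(x_\tau(s+\tau))-h_s(x_\tau(s))\big|\\
&\le|v_\tau(s+\tau)-v_\tau(s)|.
\end{aligned}
$$

Taking $\tau=-1$ and summing proves (a).

Integrating gives $\int_3^\infty\Delta(s,\tau)\,ds\le A_0|\tau|$. The limits $\psi_\pm(s)=\lim_{\tau\to0^\pm}\Delta(s,\tau)/|\tau|$ exist in $[0,\infty]$ by (O2). They are definable, and they are integrable by Fatou's lemma. Hence they are finite and continuous for large $s$. The function $\psi=\psi_++\psi_-+s^{-2}$ proves (b).

For sets $\Gamma_s$ contained in a closed ball $X$, apply this to $h_s=\operatorname{dist}(\cdot,\Gamma_s)$. ∎

The next lemma uses the following data, all definable jointly with $s$:

- a closed ball $B$ and continuous functions $E_s:B\to I_s$, where $I_s$ is a compact interval;
- continuous, strictly increasing functions $\varphi_s:I_s\to[0,A]$ with $\varphi_s(\min I_s)=0$, where $A$ is a constant;
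- numbers $\eta_s>0$.

Define

$$
\Gamma_s=\{(y,\varphi_s(E_s(y))):y\in B\},\qquad 
\Phi_s(r)=\int_{\min I_s}^r\min\{\varphi_s',\,1/\eta_s\}. \tag{2}
$$

The function $\Phi_s$ is nondecreasing and $1/\eta_s$-Lipschitz, with values in $[0,A]$. The compact sets $\Gamma_s$ are uniformly bounded and **do not depend on $\eta$**.

**Lemma 2.** *There is a definable family of 1-Lipschitz functions $T_s:[0,A]\to[0,A]$ with the following property. For all $s,s'$ and $z\in B$ there is $y\in B$ such that*

$$
|y-z|\le d_H(\Gamma_s,\Gamma_{s'}),\qquad
|\Phi_{s'}(E_{s'}(y))-\Phi_s(E_s(z))|\le d_H(\Gamma_s,\Gamma_{s'})+\|T_{s'}-T_s\|_\infty .
$$

*Proof.* Cut $I_s$ according to the sign of $\varphi_s'-1/\eta_s$. Then $\Phi_s(r)$ is a sum of boundedly many increments of $\varphi_s$ and of $r/\eta_s$, so $\Phi$ is definable.

For $r\le r'$ we have $0\le\Phi_s(r')-\Phi_s(r)\le\varphi_s(r')-\varphi_s(r)$. Thus $T_s=\Phi_s\circ\varphi_s^{-1}$, extended continuously by a constant to $[0,A]$, is definable and 1-Lipschitz.

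Let $(y,\varphi_{s'}(E_{s'}(y)))$ be a point of $\Gamma_{s'}$ nearest to $(z,\varphi_s(E_s(z)))$. Both estimates follow, using $\Phi_s=T_s\circ\varphi_s$. ∎

## 3. Proof of Theorem 1

**Step 1: normalization.** Let $B$ be a closed ball containing the sequence, and redefine $F_s=+\infty$ outside $B$. By (D), $F_k$ is proper and bounded below for all large integers $k$. This is a definable property of $s$, so it holds for all large real $s$. We consider only such $s$.

Replace $F_s$ by its lsc hull. This does not increase the left side of (D), and it leaves the infimum of the right side unchanged. Then subtract $\min F_s$ and divide (D) by $8b$, rescaling $F$, $\ell$ and $\varepsilon$. We may therefore assume that

$$
F_s\text{ is lsc},\qquad \operatorname{dom}F_s\subseteq B,\qquad \min F_s=0,\qquad b=\tfrac18 .
$$

**Step 2: the Moreau envelope.** For $y\in B$ define

$$
E_s(y)=\min_p\{F_s(p)+\tfrac12|p-y|^2\},\qquad 
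R_s(y)=\min\{|p-y|:p\text{ attains }E_s(y)\}.
$$

Both functions are definable. The function $E_s$ is continuous, and $0\le E_s\le K:=\frac12(\operatorname{diam}B)^2$. The set of minimizers has a closed graph, so $R_s$ is lsc. Also $R_s\le\operatorname{diam}B$.

Given $y\in B$, test (D) at a minimizer $p$ with $|p-y|=R_k(y)$. Use $E_k\le F_k$ and $\frac18|p-z^k|^2\le\frac14|p-y|^2+\frac14|y-z^k|^2$. This gives

$$
E_k(z^{k+1})\le E_k(y)-\tfrac14R_k(y)^2-\ell_k^2+\tfrac14|y-z^k|^2+\varepsilon_k^2\qquad(y\in B). \tag{3}
$$

**Step 3: a KL inequality for all levels and times.** Let $I=[-1,K]$. We construct $\varphi_s:I\to[0,A]$ as in Lemma 2 such that, for each $s$ and all but finitely many $r\in I$,

$$
\varphi_s'(r)\,\sqrt{R_s(y)^2+|E_s(y)-r|}\ \ge\ 1\qquad\text{for all }y\in B. \tag{4}
$$

Put

$$
w_s(r)=\min_{y\in B}\{R_s(y)^2+|E_s(y)-r|\},
$$

and choose a minimizer $\theta_s(r)$ definably. The curves $\Theta_s(r)=\big(\theta_s(r),\,2\sqrt{w_s(r)},\,r\big)$ are uniformly bounded. Define

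$$
\varphi_s(r)=\int_{-1}^r|\Theta_s'|_1 .
$$

By (1), $\varphi$ is bounded and definable. Each $\varphi_s$ is continuous and strictly increasing.

Fix $s$ and drop it from the notation. It suffices to show $\varphi'\sqrt w\ge1$ on each open interval where $\Theta$ is $C^1$ and $E(\theta(r))-r$ has constant sign. Fix $r$ in such an interval.

*Case 1: the sign is zero.* Then $w(r)=R(\theta(r))^2$. Let $p$ attain $E(\theta(r))$, with $|p-\theta(r)|=\sqrt{w(r)}$. For $r'$ near $r$,

$$
r'=E(\theta(r'))\le F(p)+\tfrac12|p-\theta(r')|^2,
$$

with equality at $r'=r$. The derivatives of the two sides therefore agree at $r$. Hence

$$
1=\langle\theta(r)-p,\theta'(r)\rangle\le\sqrt{w(r)}\,\varphi'(r).
$$

*Case 2: the sign is nonzero.* Then $w(r)>0$. The function $r'\mapsto R(\theta(r))^2+|E(\theta(r))-r'|$ majorizes $w$, touches it at $r$, and has slope $\pm1$ there. Thus $|w'(r)|=1$, and

$$
\varphi'(r)\ge|(2\sqrt w)'(r)|=1/\sqrt{w(r)}.
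$$

This proves (4).

**Step 4: the Lyapunov sequence.** Define $\Gamma_s$ by (2), and then set

$$
\eta_s=d_H(\Gamma_{s-1},\Gamma_s)+\varepsilon_s+s^{-2}.
$$

With this $\eta$, take $\Phi_s$ from (2) and $T_s$ from Lemma 2. Put $\omega_k=\|T_k-T_{k-1}\|_\infty$. Two applications of Lemma 1(a) give

$$
\sum_k\eta_k<\infty,\qquad\sum_k\omega_k<\infty .
$$

Let $V_k=\Phi_{k-1}(E_{k-1}(z^k))\in[0,A]$, and take $k$ large enough that $\eta_k\le1$. Lemma 2 gives $y\in B$ such that, with $r=E_k(y)$,

$$
|y-z^k|\le d_H(\Gamma_{k-1},\Gamma_k),\qquad \Phi_k(r)\le V_k+\eta_k+\omega_k. \tag{5}
$$

Put $D=\big(\frac14R_k(y)^2+\ell_k^2\big)^{1/2}$. By (3),

$$
0\le E_k(z^{k+1})\le r-D^2+\eta_k^2 .
$$

In particular $[r-D^2,r]\subseteq I$. Since $\Phi_k$ is nondecreasing and $1/\eta_k$-Lipschitz,

$$
V_{k+1}\le\Phi_k(r-D^2)+\eta_k. \tag{6}
$$

For $r'\in[r-D^2,r]$ we have $R_k(y)^2+|E_k(y)-r'|\le5D^2$. By (4), $\Phi_k'\ge1/\max\{3D,\eta_k\}$ almost everywhere on this interval. Therefore

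$$
\Phi_k(r)-\Phi_k(r-D^2)\ \ge\ \frac{D^2}{\max\{3D,\eta_k\}}\ \ge\ \frac{D-\eta_k}{3}. \tag{7}
$$

Combining (5), (6), (7) and $D\ge\ell_k$ gives

$$
\tfrac13\ell_k\le V_k-V_{k+1}+3\eta_k+\omega_k .
$$

Summing over $k$ proves the theorem. ∎

## 4. Proof of Theorem 2

Let $B$ be a closed ball containing the trajectory. Take $E_t=f_t|_B$ and $I_t=f_t(B)$. Choose definably a minimizer $\theta_t(r)$ of $|\nabla f_t|$ on $\{y\in B:f_t(y)=r\}$, and put

$$
\varphi_t(r)=\int_{\min I_t}^r|\theta_t'|_1 .
$$

Differentiating $f_t(\theta_t(r))=r$ shows that, for all but finitely many $r$,

$$
\varphi_t'(r)\,|\nabla f_t(y)|\ge1\qquad\text{whenever }y\in B\text{ and }f_t(y)=r. \tag{8}
$$

By (1) and (8), these data fit the setting of Lemma 2. Let $\eta$ be the function given by Lemma 1(b) for the sets $\Gamma_t$. Define $\Phi_t$ and $T_t$ with this $\eta$. Let $\psi$ be the function given by Lemma 1(b) for $T_t$. Set

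$$
V(t)=\Phi_t(f_t(x(t)))\in[0,A].
$$

Fix a large $t$ and write $g=|\nabla f_t(x(t))|$, $\eta=\eta(t)$ and $\psi=\psi(t)$. Lemma 2 gives points $y_\tau\in B$ with

$$
|y_\tau-x(t)|\le\eta|\tau|+o(|\tau|),\qquad
|\Phi_{t+\tau}(f_{t+\tau}(y_\tau))-V(t)|\le(\eta+\psi)|\tau|+o(|\tau|).
$$

On the segment from $y_\tau$ to $x(t+\tau)$ we have $\nabla f_{t+\tau}=\nabla f_t(x(t))+o(1)$ uniformly. Hence

$$
d_\tau:=f_{t+\tau}(x(t+\tau))-f_{t+\tau}(y_\tau)=O(|\tau|).
$$

Since $\Phi_{t+\tau}$ is $1/\eta(t+\tau)$-Lipschitz, $V$ is continuous at $t$.

For $\tau>0$, the differential equation gives $d_\tau\le g(\eta-g)\tau+o(\tau)$. We claim that

$$
V(t+\tau)-\Phi_{t+\tau}(f_{t+\tau}(y_\tau))\le(\eta-g)\tau+o(\tau).
$$

If $g\le\eta$, this follows from monotonicity of $\Phi_{t+\tau}$ and its Lipschitz bound. If $g>\eta$, then $d_\tau<0$ for small $\tau$. Every level between the two values of $f_{t+\tau}$ is attained on the segment. So (8) gives $\Phi_{t+\tau}'\ge1/(g+o(1))$ at almost all of those levels, and the claim follows again.

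Thus the upper right Dini derivative of the continuous function $V$ is at most the continuous function $2\eta(t)+\psi(t)-|\dot x(t)|$. For large $t_0$,

$$
\int_{t_0}^\infty|\dot x|\le A+\int_{t_0}^\infty(2\eta+\psi)<\infty .\qquad∎
$$

## 5. Difference-of-convex programs

Linearizing a nonsmooth concave term does not give (D) directly. It does after passing to conjugate variables, a device used for fixed objectives in [20, 21]. In this section $d_k=|x^{k+1}-x^k|$.

**Lemma 3.** *Let $G,H:C\times[1,\infty)\to\mathbb R$ be definable, and let $(x^k,\zeta^k)$ be bounded in $C\times\mathbb R^n$. Let $0\le\kappa<a\le b$. Suppose that for all $k$ and all $y\in C$,*

$$
H_k(y)\ge H_k(x^k)+\langle\zeta^k,y-x^k\rangle-\kappa|y-x^k|^2, \tag{9}
$$

$$
G_k(x^{k+1})-\langle\zeta^k,x^{k+1}\rangle+a\,d_k^2\le G_k(y)-\langle\zeta^k,y\rangle+b|y-x^k|^2. \tag{10}
$$

*Then $\sum_kd_k<\infty$.*

*Proof.* Add $\kappa|\cdot|^2$ to $G_s$ and $H_s$, add $2\kappa x^k$ to $\zeta^k$, and subtract $\kappa$ from $a$ and $b$. This reduces the claim to the case $\kappa=0$.

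Let $H_s^*(\zeta)=\sup_{x\in C}\{\langle\zeta,x\rangle-H_s(x)\}$, and define

$$
F_s(x,\zeta)=G_s(x)-\langle\zeta,x\rangle+H^*_{s+1}(\zeta)
$$

for $x\in C$, with $F_s=+\infty$ otherwise. By (9) at index $k+1$,

$$
F_k(x^{k+1},\zeta^{k+1})=G_k(x^{k+1})-H_{k+1}(x^{k+1})\le F_k(x^{k+1},\zeta)\qquad\text{for all }\zeta.
$$

Together with (10), this gives for all $(y,\zeta)$

$$
F_k(x^{k+1},\zeta^{k+1})+a\,d_k^2\le F_k(y,\zeta)+b|y-x^k|^2+\langle\zeta-\zeta^k,y-x^{k+1}\rangle .
$$

The last term is at most $(\frac12+\frac1{2a})|\zeta-\zeta^k|^2+\frac12|y-x^k|^2+\frac a2d_k^2$. So (D) holds for $z^k=(x^k,\zeta^k)$ with $\ell_k^2=\frac a2d_k^2$, and Theorem 1 applies. ∎

### 5.1 A feasible method for general nonconvex constraints

Assume that the data of (P) are definable. Put $g=\max_ig_i$, and let $L>0$ be a common Lipschitz constant of the $\nabla g_i$ on $C$. As in [1], assume that a point $x^1\in C$ with $g(x^1)<0$ is known.

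Choose $M>P(x^1)-\min_CP$ and a definable nondecreasing schedule $\rho$ with

$$
\rho_1\ge M/|g(x^1)|,\qquad\rho_k\to\infty,\qquad\sum_k1/\rho_k=\infty .
$$

For example, $\rho_k=\rho_1k^r$ works for any $0<r\le1$.

**Iteration.** Pick any $\xi^k\in\partial P_2(x^k)$. Let $x^{k+1}$ be the $x$-component of the solution of

$$
\begin{aligned}
\min_{x\in C,\ \sigma\ge0}\quad&P_1(x)-\langle\xi^k,x\rangle+\rho_k\sigma+\rho_kL|x-x^k|^2\\
\text{s.t.}\quad&g_i(x^k)+\langle\nabla g_i(x^k),x-x^k\rangle\le\sigma-M/\rho_k\qquad(i=1,\dots,m).
\end{aligned} \tag{11}
$$

This is a subproblem of Auslender's type [22], with the constraints tightened by a vanishing margin; compare the constraint levels in [23]. The margin replaces the retraction of [1].

Taking $\sigma$ large shows that (11) satisfies Slater's condition, so it has multipliers $\lambda^k\in\mathbb R^m_+$. Define the residual

$$
e_k=\operatorname{dist}\Big(0,\ \partial P_1(x^{k+1})+N_C(x^{k+1})-\xi^k+\sum_i\lambda_i^k\nabla g_i(x^k)\Big).
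$$

**Theorem 3.** *The following hold without any constraint qualification.*

*(a) Every iterate is strictly feasible, and $P(x^k)\le P(x^1)$.*

*(b) The sequence has finite length and converges to a feasible point $x^\ast$.*

*(c) The limit is an asymptotic KKT point: $\liminf_k e_k=0$, and $\lambda_i^k=0$ for large $k$ whenever $g_i(x^\ast)<0$. Moreover, $\min_{N\le k<2N}e_k=o(\rho_{2N}/N)$.*

*(d) The limit is a Fritz John point: there is a nonzero $(\lambda_0,\lambda)\ge0$ with $\lambda_ig_i(x^\ast)=0$ for all $i\ge1$ and*

$$
0\in\lambda_0\big(\partial P_1(x^\ast)-\partial P_2(x^\ast)\big)+\sum_{i=1}^m\lambda_i\nabla g_i(x^\ast)+N_C(x^\ast).
$$

*If MFCQ holds at the single point $x^\ast$, one can take $\lambda_0=1$. Then $x^\ast$ is a critical point in the sense of [1].*

*Proof.* Let $Q_s=\max\{0,M+\rho_sg\}$. Let $\widehat Q_k$ be $Q_k$ with each $g_i$ linearized at $x^k$. On $C$,

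$$
|Q_k(x)-\widehat Q_k(x)|\le\tfrac12\rho_kL|x-x^k|^2.
$$

Eliminating $\sigma$ shows that $x^{k+1}$ minimizes $P_1-\langle\xi^k,\cdot\rangle+\widehat Q_k+\rho_kL|\cdot-x^k|^2$ over $C$. Hence, for all $y\in C$,

$$
(P_1+Q_k)(x^{k+1})-\langle\xi^k,x^{k+1}\rangle+\tfrac12\rho_kLd_k^2
\le(P_1+Q_k)(y)-\langle\xi^k,y\rangle+\tfrac32\rho_kL|y-x^k|^2. \tag{12}
$$

(a) Taking $y=x^k$ and using convexity of $P_2$ gives $(P+Q_k)(x^{k+1})\le(P+Q_k)(x^k)$.

We show by induction that $(P+Q_k)(x^k)\le P(x^1)$. This holds for $k=1$ because $Q_1(x^1)=0$. If it holds for $k$, then

$$
Q_k(x^{k+1})\le P(x^1)-\min_CP<M,
$$

so $g(x^{k+1})<0$. Since $\rho_{k+1}\ge\rho_k$, it follows that $Q_{k+1}(x^{k+1})\le Q_k(x^{k+1})$. This completes the induction.

(b) Divide (12) by $\rho_k$. Apply Lemma 3 with $G_s=(P_1+Q_s)/\rho_s$, $H_s=P_2/\rho_s$, $\zeta^k=\xi^k/\rho_k$ and $\kappa=0$. The $\zeta^k$ are bounded because $\partial P_2$ is bounded on $C$.

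(c) The optimality conditions of (11) give $e_k\le2L\rho_kd_k$. Since $\sum d_k<\infty$ and $\sum1/\rho_k=\infty$, we obtain $\liminf e_k=0$. Also

$$
\min_{N\le k<2N}e_k\le\frac{2L\rho_{2N}}{N}\sum_{k\ge N}d_k=o(\rho_{2N}/N).
$$

If $g_i(x^\ast)<0$, the left side of the $i$th constraint at $x^{k+1}$ tends to $g_i(x^\ast)$. The right side is at least $-M/\rho_k$, which tends to $0$. So this constraint is eventually inactive.

(d) Along a subsequence with $e_k\to0$, divide the approximate inclusion by $1+\sum_i\lambda_i^k$ and pass to a further subsequence. The maps $\partial P_1$ and $\partial P_2$ are bounded on $C$, and they and $N_C$ have closed graphs. This gives the Fritz John condition, with complementarity from (c). MFCQ at $x^\ast$ is precisely the statement that $\lambda_0=0$ is impossible. ∎

The monotone quantity here is the merit value $(P+Q_k)(x^k)$, whereas in [1] it is $P(x^k)$.

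Limits without multipliers do occur. Consider minimizing $x_1$ subject to $x_2^2\le x_1^3$ on $[-1,1]^2$. The only Fritz John point is the origin, so the method converges to it. The origin is the global minimizer and is not a KKT point.

### 5.2 Penalty and smoothing methods

Keep $P$ and $C$ as above, and consider

$$
\min_{x\in C}\ P(x)+h(c(x)).
$$

Assume that $c:\mathbb R^n\to\mathbb R^m$ has a Lipschitz Jacobian on $C$. Assume that $h:\mathbb R^m\to\mathbb R\cup\{+\infty\}$ is proper and lsc, with $h(v)\ge-c_0(1+|v|)$ for some $c_0$. Both are definable, and $h$ need not be convex.

For $x\in C$ and $0<\mu\le1$, all minimizers of $v\mapsto\mu h(v)+\frac12|c(x)-v|^2$ lie in one bounded set. To see this, compare with a fixed point of $\operatorname{dom}h$. Let $L>0$ be a Lipschitz constant of $x\mapsto Dc(x)^T(c(x)-v)$ on $C$, valid for all $v$ in that set.

Given a schedule $\mu_k\in(0,1]$ and $x^1\in C$, pick $\xi^k\in\partial P_2(x^k)$ and iterate

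$$
v^k\in\operatorname*{argmin}_v\Big\{\mu_kh(v)+\tfrac12|c(x^k)-v|^2\Big\},\qquad\lambda^k=\frac{c(x^k)-v^k}{\mu_k},
$$

$$
x^{k+1}=\operatorname*{argmin}_{x\in C}\Big\{P_1(x)+\langle Dc(x^k)^T\lambda^k-\xi^k,x\rangle+\frac L{\mu_k}|x-x^k|^2\Big\}.
$$

For an indicator function $h$, this is a single-loop quadratic penalty method. For Lipschitz $h$, it is variable smoothing. Note that $\lambda^k\in\partial h(v^k)$, the limiting subdifferential. Define $e_k$ as before, with $Dc(x^k)^T\lambda^k$ in place of $\sum_i\lambda_i^k\nabla g_i(x^k)$.

**Theorem 4.** *For every definable schedule $\mu$, the sequence $(x^k)$ has finite length and converges to some $x^\ast$. If $\mu_k\to0$ and $\sum\mu_k=\infty$, then $\liminf e_k=0$, and the following hold.*

*(a) If $h$ is Lipschitz, then*

$$
0\in\partial P_1(x^\ast)-\partial P_2(x^\ast)+Dc(x^\ast)^T\partial h(c(x^\ast))+N_C(x^\ast).
$$

*(b) If $h$ is the indicator of a closed set containing $c(x^\ast)$, then $v^k\to c(x^\ast)$. Thus $x^\ast$ is an asymptotic KKT point.*

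In particular, every schedule $k^{-r}$ with $0<r\le1$ is allowed, and $\lambda^k$ may be unbounded.

*Proof.* Let $q_s(x)=\min_v\{\mu_sh(v)+\frac12|c(x)-v|^2\}$. Taking $v=v^k$ gives

$$
q_k(y)\le q_k(x^k)+\mu_k\langle Dc(x^k)^T\lambda^k,y-x^k\rangle+\tfrac L2|y-x^k|^2\qquad(y\in C).
$$

So (9) and (10) hold with

$$
G_s=\mu_sP_1,\quad H_s=\mu_sP_2-q_s,\quad\zeta^k=\mu_k\big(\xi^k-Dc(x^k)^T\lambda^k\big),\quad\kappa=\tfrac L2,\quad a=b=L.
$$

The $\zeta^k$ are bounded because $\mu_k\lambda^k=c(x^k)-v^k$ is bounded. Lemma 3 gives finite length. Optimality gives $e_k\le2Ld_k/\mu_k$, so $\liminf e_k=0$ when $\sum\mu_k=\infty$.

In (a), the $\lambda^k$ are bounded by the Lipschitz constant of $h$. Thus $v^k\to c(x^\ast)$, and we pass to the limit along a subsequence with $e_k\to0$. In (b), $|v^k-c(x^k)|\le|c(x^\ast)-c(x^k)|\to0$. ∎

## 6. Stochastic methods for nonsmooth functions

Let $f:\mathbb R^n\to\mathbb R$ be locally Lipschitz and semialgebraic. Let $f_\delta(x)$ be the average of $f$ over the ball of radius $\delta$ about $x$. Consider an adapted process

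$$
x^{k+1}=x^k-\gamma_kg^k,\qquad\mathbb E[g^k\mid\mathcal F_k]=\nabla f_{\delta_k}(x^k),\qquad|g^k|\le\sigma(x^k),
$$

where $\sigma$ is locally bounded. Examples are:

- the perturbed gradient $g^k=\nabla f(x^k+\delta_ku^k)$, with $u^k$ uniform in the unit ball, and its mini-batch versions;
- the zeroth-order estimator $g^k=\frac n{2\delta_k}\big(f(x^k+\delta_ku^k)-f(x^k-\delta_ku^k)\big)u^k$, with $u^k$ uniform on the unit sphere.

**Theorem 5.** *Let $\gamma_k=\gamma_1k^{-\alpha}$ and $\delta_k=\delta_1k^{-\beta}$, where $\gamma_1,\delta_1>0$, $\frac23<\alpha\le1$ and $0<\beta<3\alpha-2$. Almost surely on the event that $(x^k)$ is bounded, it converges to a Clarke critical point of $f$.*

*Proof.* It suffices to work on the event that all iterates lie in a fixed closed ball $B$. We group the steps into blocks, as is usual in stochastic approximation [24].

*Properties of the averages.* Parametric integrals of globally subanalytic functions are sums of products of globally subanalytic functions and their logarithms [25]. Hence $(x,\delta)\mapsto f_\delta(x)$ is definable in $\mathbb R_{\mathrm{an,exp}}$.

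By the divergence theorem, $\delta\nabla f_\delta(x)=n\,\mathbb E[f(x+\delta u)u]$, with $u$ uniform on the unit sphere. On $B\times(0,\delta_1]$ this expression is Lipschitz in $(x,\delta)$, and $\nabla f_\delta(x)$ is bounded. So on that set, for some $L>0$,

$$
|\nabla f_\delta(x)-\nabla f_{\delta'}(x')|\le\frac L\delta\big(|x-x'|+|\delta-\delta'|\big). \tag{13}
$$

*Blocks.* Put

$$
p=\frac1{1-\alpha+\beta}>1,\quad\vartheta=\frac1{10L},\quad c=\frac{\vartheta\delta_1}{p\gamma_1},\quad k_j=\lceil(cj)^p\rceil,\quad\bar\delta_j=\delta_1(cj)^{-p\beta}.
$$

On block $j$, that is, for $k_j\le k<k_{j+1}$, we have

$$
\delta_k=\bar\delta_j\big(1+O(1/j)\big),\qquad S_j:=\sum_{\text{block }j}\gamma_k\sim\vartheta\bar\delta_j,\qquad\sum_{\text{block }j}\gamma_k^2=O\big(j^{-p(\alpha+\beta)}\big).
$$

The assumption $\beta<3\alpha-2$ says exactly that $p(\alpha+\beta)>2$. Fix $q$ with

$$
1<q<\min\{p(\alpha+\beta)/2,\ 1+p\beta\}.
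$$

The vectors $\nu^k=(g^k-\nabla f_{\delta_k}(x^k))\mathbf 1_{\{x^k\in B\}}$ are bounded martingale differences. Apply the maximal Azuma–Hoeffding inequality and the Borel–Cantelli lemma. Almost surely, for all large $j$, every partial sum of $\gamma_k\nu^k$ from the start of block $j$ to a point within it has norm at most $j^{-q}$. Fix such a sample path that stays in $B$.

*One block is one inexact gradient step.* Put

$$
z^j=x^{k_j},\qquad a_j=\nabla f_{\bar\delta_j}(z^j),\qquad m_j=\max_{k_j\le k\le k_{j+1}}|x^k-z^j|.
$$

By (13), for large $j$ and $k_j\le k\le k_{j+1}$,

$$
\Big|x^k-z^j+\sum_{i=k_j}^{k-1}\gamma_i\,a_j\Big|\le\frac{LS_j}{\bar\delta_j}m_j+O(S_j/j)+j^{-q}\le\tfrac19m_j+O(j^{-q}).
$$

Hence $m_j\le\frac98S_j|a_j|+O(j^{-q})$.

Define $F_s=\vartheta\bar\delta_sf_{\bar\delta_s}$ on $B$, with $F_s=+\infty$ elsewhere, and put $u_j=\vartheta\bar\delta_ja_j$. The last two estimates give, for some constant $c_1$ and all large $j$,

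$$
z^{j+1}=z^j-u_j+r_j,\qquad|r_j|\le\tfrac14|u_j|+c_1j^{-q}.
$$

On $B$, the function $F_j$ has a $\frac1{10}$-Lipschitz gradient, equal to $u_j$ at $z^j$. Therefore

$$
F_j(z^{j+1})\le F_j(z^j)-\tfrac12|u_j|^2+\tfrac12|r_j|^2\le F_j(z^j)-\tfrac7{16}|u_j|^2+c_1^2j^{-2q},
$$

and for all $y$,

$$
F_j(y)+3|y-z^j|^2\ge F_j(z^j)-\tfrac18|u_j|^2.
$$

Thus (D) holds with $\ell_j=|u_j|/2$ and $\varepsilon_j=c_1j^{-q}$.

*Conclusion.* Theorem 1 gives $\sum|u_j|<\infty$. Hence $\sum m_j<\infty$, and $x^k$ converges to some $x^\ast$. Since $p\beta\le1$, we have $\sum\bar\delta_j=\infty$, so $\liminf|a_j|=0$. Each $a_j$ is an average of gradients of $f$ within distance $\bar\delta_j$ of $z^j$. The Clarke subdifferential is convex-valued and upper semicontinuous, so it contains $0$ at $x^\ast$. ∎

## 7. Two counterexamples

Let $S$ be the boundary of a unit square. Parametrize it by arclength $\theta\in\mathbb R/4\mathbb Z$, with $\theta=0$ at the midpoint of a side. For $s\ge3$, let $a_s$ be the point with $\theta=-1/s$. Define

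$$
h_s(x)=(\theta(x)+1/s)\bmod4\ \in[0,4)\quad\text{on }S,\qquad h_s=+\infty\quad\text{off }S.
$$

This family is semialgebraic. Each $h_s$ is lsc, has slope 1 along $S$, and jumps at its minimizer $a_s$. The jump moves past the previous minimizer:

$$
h_j(a_{j-1})=4-\frac1{j(j-1)}.
$$

**The conditions of [4] cannot replace (D).** Start at $x^4=a_3$. Obtain $x^{k+1}$ by moving downhill from $x^k$ through arclength $\min\{1,h_k(x^k)\}$. Then

$$
h_k(x^{k+1})+|x^{k+1}-x^k|^2\le h_k(x^k),\qquad\operatorname{dist}(0,\partial h_k(x^{k+1}))\le2|x^{k+1}-x^k|.
$$

For the second inequality, either $x^{k+1}$ minimizes $h_k$, or its left side is at most 1 and the step has length at least $1/\sqrt2$. So the usual sufficient decrease and relative error conditions hold. Yet $x^k=a_{k-1}$ implies $x^{k+4}=a_{k+3}$ after a trip around the square. The sequence diverges.

**A monotone adaptive schedule cannot replace a definable one.** Let $F_j=wh_j$ with $w=j^{-5}$. Take exact proximal steps

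$$
x^+\in\operatorname*{argmin}_y\{F_j(y)+\tfrac12|y-x|^2\},
$$

and increase $j$ by one only when the iterate reaches the minimizer $a_j$. Start at $a_{j-1}$ with $j$ large.

If $h_j(x)\ge w$, comparison with the point at arclength $w$ downhill shows that $h_j$ drops by at least $w/2$. If $h_j(x)<w$, the next iterate is $a_j$. So each stage is finite.

Each step has length at most $\sqrt{8w}=o(j^{-2})$, and $h_j$ never increases during stage $j$. The iterates therefore cannot cross the short arc from $a_{j-1}$ to $a_j$, whose length is $1/(j(j-1))$. Every stage goes around the square, and every point of $S$ is a cluster point.

Solving each subproblem before updating the parameter thus diverges on this family. Taking one proximal step per parameter value converges, by Theorem 1.

## References

1. Y. Zhang, G. Li, T. K. Pong, S. Xu. Retraction-based first-order feasible methods for difference-of-convex programs with smooth inequality and simple geometric constraints. arXiv preprint, June 2021.
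2. S. Łojasiewicz. Sur les trajectoires du gradient d'une fonction analytique. *Seminari di Geometria*, Bologna, 1982–83.
3. K. Kurdyka. On gradients of functions definable in o-minimal structures. *Ann. Inst. Fourier* 48 (1998).
4. H. Attouch, J. Bolte, B. F. Svaiter. Convergence of descent methods for semi-algebraic and tame problems. *Math. Program.* 137 (2013).
5. J. Bolte, E. Pauwels. Majorization-minimization procedures and convergence of SQP methods for semi-algebraic and tame programs. *Math. Oper. Res.* 41 (2016).
6. P. Yu, T. K. Pong, Z. Lu. Convergence rate analysis of a sequential convex programming method with line search for a class of constrained difference-of-convex optimization problems. *SIAM J. Optim.* 31 (2021).
7. J. Xu, T. K. Pong, N.-S. Sze. A smoothing moving balls approximation method for a class of conic-constrained difference-of-convex optimization problems. arXiv:2505.12314.
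8. J. Xu, T. K. Pong, Y. Zhang. A smoothing extended sequential quadratic method for difference-of-convex optimization over a convex composite inequality constraint. arXiv:2606.13343.
9. M. Tao. Whole-sequence convergence of variable-smoothing full-splitting methods via a lifted Kurdyka–Łojasiewicz framework. arXiv:2609.28306.
10. A. Böhm, S. J. Wright. Variable smoothing for weakly convex composite functions. *J. Optim. Theory Appl.* 188 (2021).
11. J. Xu, G. Li, T. K. Pong. Kurdyka–Łojasiewicz-based convergence analysis with approximate weakly convex subdifferentials: bundle, quadratic penalty, and moving balls approximation methods. arXiv:2610.26263.
12. S.-Z. Huang, P. Takáč. Convergence in gradient-like systems which are asymptotically autonomous and analytic. *Nonlinear Anal.* 46 (2001).
13. A. Daniilidis, D. Drusvyatskiy. Sweeping by a tame process. arXiv:1412.8581.
14. D. Davis, D. Drusvyatskiy, S. Kakade, J. D. Lee. Stochastic subgradient method converges on tame functions. *Found. Comput. Math.* 20 (2020).
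15. L. Lai, M. Song. On the diameter of subgradient sequences in o-minimal structures. arXiv:2511.06868.
16. E. Chzhen, S. Schechtman. On convergence rates of subgradient descent on semialgebraic functions. arXiv:2604.17060.
17. L. van den Dries, C. Miller. Geometric categories and o-minimal structures. *Duke Math. J.* 84 (1996).
18. D. D'Acunto, K. Kurdyka. Bounding the length of gradient trajectories. *Ann. Polon. Math.* 127 (2021).
19. D. Davis, D. Drusvyatskiy. Stochastic model-based minimization of weakly convex functions. *SIAM J. Optim.* 29 (2019).
20. S. Banert, R. I. Boţ. A general double-proximal gradient algorithm for d.c. programming. *Math. Program.* 178 (2019).
21. T. Liu, T. K. Pong, A. Takeda. A refined convergence analysis of pDCA$_e$ with applications to simultaneous sparse recovery and outlier detection. *Comput. Optim. Appl.* 73 (2019).
22. A. Auslender. An extended sequential quadratically constrained quadratic programming algorithm for nonlinear, semidefinite, and second-order cone programming. *J. Optim. Theory Appl.* 156 (2013).
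23. D. Boob, Q. Deng, G. Lan. Level constrained first order methods for function constrained optimization. *Math. Program.* 209 (2025).
24. V. B. Tadić. Convergence and convergence rate of stochastic gradient search in the case of multiple and non-isolated extrema. *Stochastic Process. Appl.* 125 (2015).
25. R. Cluckers, D. J. Miller. Stability under integration of sums of products of real globally subanalytic functions and their logarithms. *Duke Math. J.* 156 (2011).
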